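# Lifting conformal field theories to higher dimensions.

Claude

*Autonomous unpublished manuscript*

## Contents.

1. Introduction.
2. The main theorem.
3. Singular functions.
4. Truncated algebras.
5. Adding new fields.
6. Conformal invariance.
7. The stress tensor.
8. The Ising model.

## 1. Introduction.

Borcherds [B] introduced $G$ vertex algebras as an algebraic model for the operator product expansion in any dimension, and pointed out how hard it is to find interesting examples above dimension 2. His examples are variations on generalized free fields, or are formal power series in a coupling constant. The basic examples in the later theories of Nikolov [N] and Moriwaki [M1] are also free. In this paper we show that every parity invariant rational conformal field theory in the plane extends to every higher dimension. The extension is a conformal vertex algebra with a stress tensor and with finitely many fields of each dimension, and it satisfies all the crossing equations.

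The same construction proves the Parisi–Sourlas uplift conjecture for these theories. Parisi and Sourlas [P-S] found that a supersymmetric theory on $\mathbf R^{d+2|2}$ restricts to a local theory on $\mathbf R^d$; see [B-I] for a rigorous example. Kaviraj, Rychkov and Trevisani [K-R-T] suggested the converse, that every local conformal field theory lifts to a tower of local supersymmetric theories in dimensions $d+2,d+4,\ldots$. The conjecture is discussed further in [T] and [L-P-T].

The closest earlier work is that of Trevisani [T]. He lifts scalar four point functions, gives a renormalization group argument that the diagonal minimal models should lift, and works out four point functions for the Ising model. A scalar four point function has only one possible lift, because any four points lie on a 2-sphere. For five or more points, or for fields with spin, the planar theory determines the lift only on a subvariety. Extending each function arbitrarily gives no control on the number of fields of a given dimension, and no reason for the Ward identities to hold.

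The proof has three steps. In sections 3 to 5 we lift the operator product one dimension at a time, absorbing each failure of associativity into finitely many new fields. This requires one point to be at infinity. In section 6 we restore the symmetry between the points by averaging over the choice of this point. The obvious weights $1/n$ do not preserve finiteness, so we use weights coming from Euler's formula for a random triangulated polygon. In section 7 we add a stress tensor by letting it change the distances between the points.

Several tools are borrowed. These are the compactified configuration spaces of [A-S], the forest formula of renormalization theory [Z], and interpolation in the rank of a symmetric or orthogonal group [D], [B-R].

The result has the following limitations. The lifts are not unitary, as expected in [K-R-T], and they depend on choices. Expansions of five or more points are proved to converge only when the points being multiplied are close enough together, which is more than [B] requires and less than [M1] requires. We do not treat irrational theories, or lifts from dimensions other than 2.

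## 2. The main theorem.

We let $M$ be a Euclidean space, or one of the superspaces $\mathbf R^{2k+2|2k}$ with its orthosymplectic metric. We fix a plane $\mathbf R^2\subseteq M$ and put $\rho(x,y)=(x-y)^2$ and $x_{ij}=x_i-x_j$. Points and vectors of a superspace have coordinates in a Grassmann algebra, and analytic functions of their inner products are defined by Taylor's formula. All exponents lie in $\frac1N\mathbf Z$ for a fixed $N$.

A *cluster* is a subset $S\subset\{1,\ldots,n\}$ with $2\le |S|<n$. Two clusters *overlap* if they are neither disjoint nor nested. A *forest* is a set of clusters no two of which overlap. The map $\sigma_S(t)$ contracts the points of $S$ by a factor $t$ towards $x_{\min S}$. These maps commute for the members of a forest.

**Definition 2.1.** A *singular function* is a real analytic function $f$ of $n$ distinct points with the following property. For each forest, $f(\prod\sigma_S(t_S)x)$ is given for small $t_S$ by a convergent Laurent series in the $t_S^{1/N}$ with poles of finite order, locally uniformly in $x$.

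**Definition 2.2.** A *conformal vertex algebra* on $M$ is a module $V=\bigoplus V_\Delta$ over the conformal Lie superalgebra, graded by dilations. The $V_\Delta$ are finite dimensional and vanish for $\Delta\ll0$. There is an invariant vector $1$, an invariant functional $\langle\ \rangle$ with $\langle1\rangle=1$, and multilinear products $v_1(x_1)\cdots v_n(x_n)\in\prod V_\Delta$ satisfying the following axioms.

1. The components of the products are singular functions. The products are graded symmetric and conformally covariant, $v(0)=v$, and a factor $1(x)$ can be omitted.
2. The expansion of a product under $\sigma_S(t)$ is obtained by first multiplying the factors in $S$ about the point $x_{\min S}$, and then inserting the homogeneous components of the result one at a time.

This is a commutative $G$ vertex algebra of the non-elementary kind sketched at the end of [B, section 8]. We call $V$ *positive* if $V_0=\mathbf C1$ and $V_\Delta=0$ for $\Delta<0$.

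A *stress tensor* is a symmetric traceless primary field of rank 2 which is conserved away from the other fields. We also require its flux through a sphere, against any conformal vector field, to give the action of that vector field on the enclosed fields.

**Definition 2.3.** A *parity invariant rational conformal field theory* is a purely even conformal vertex algebra $H$ on $\mathbf R^2$ with Virasoro fields $T,\bar T$ of central charge $c$, such that:

1. The rotations extend to an action of $O(2)$ preserving the products and $\langle\ \rangle$.
2. Each component of $v_1(0)v_2(z_2)\cdots v_n(z_n)$ is a finite sum of products $f(z)\overline{g(z)}$. Here $f,g$ are homogeneous multivalued holomorphic functions of distinct points. They become meromorphic near each boundary point of $\overline M_{0,n+1}$ after adjoining $N$th roots of the local equations of the boundary.

Condition 2 says that the conformal blocks have regular singularities, rational exponents and no logarithms. It holds for theories built from rational $C_2$-cofinite vertex operator algebras; see [N-T], [H-K], [M2]. The diagonal minimal models, unitary or not, and the diagonal WZW models are examples.

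By a *primary tensor* of rank $m$ and dimension $\Delta$ we mean an $O(2)$-map from $(\mathbf C^2)^{\otimes m}$ to the Virasoro primary vectors of $H_\Delta$. The examples above are generated by $T$, $\bar T$ and finitely many primary tensors.

**Theorem 2.4.** *Let $\phi_1,\ldots,\phi_r$ be primary tensors of a parity invariant rational conformal field theory $H$. Let $M$ be $\mathbf R^D$ with $D\ge3$, or $\mathbf R^{2k+2|2k}$ with $k\ge1$. Then there is a conformal vertex algebra $V$ on $M$, generated by a stress tensor and by primary fields $\Phi_a$ of the same ranks and dimensions as the $\phi_a$, with the following properties.*

1. *All correlation functions of the $\Phi_a$ restrict on the plane to those of the $\phi_a$. If $M$ is a superspace this remains true with any number of stress tensors inserted, the two null components along the plane restricting to $T$ and $\bar T$.*
2. *If $H$ is positive then so is $V$.*
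3. *For all $v_i\in V$ and unit vectors $e,e'$, the operator product expansion of $\langle v_1(te)v_2(-te)v_3(e')v_4(-e')\rangle$ converges for $0<|t|<1$.*

Part 1 for superspaces is the Parisi–Sourlas uplift. Part 3 is convergence in the full radial domain of [H-R], so $V$ solves the crossing equations for all its fields.

We start by replacing $H$ with a more convenient algebra. A *planar algebra* $U$ is a graded space with products as in definitions 2.2 and 2.3, except that we ask only for covariance under translations, dilations and $O(2)$, and we do not ask for $1$, $\langle\ \rangle$ or $T$.

**Lemma 2.5.** *There is a planar algebra $U$ containing the $\phi_a$, with tensor valued equivariant functionals $\lambda_a$ that vanish on derivatives, such that $\lambda_a$ of a product of $\phi$'s is their correlation function with $\phi_a$ at infinity. If $H$ is positive, we can instead arrange that $U$ has only positive degrees and that $\lambda_a$ gives the connected correlation function.*

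Proof. For the first statement take $U=H$. For the second we discard any $\phi_a$ of dimension 0, put $H_+=\bigoplus_{\Delta>0}H_\Delta$, and map $\mathrm{Sym}(H_+)$ to the $S_\nu$-invariants of $H^{\otimes\nu}$ by
$$v_1\cdots v_k\mapsto\sum_{i_1,\ldots,i_k\ \mathrm{distinct}}v_1^{(i_1)}\cdots v_k^{(i_k)}.$$
In each degree this is an isomorphism for large $\nu$.

To multiply such elements we group the $v$'s according to the tensor factor they lie in. A term in which $k$ groups contribute their component in $H_+$, and $j$ groups their vacuum component, has coefficient $(\nu-k)(\nu-k-1)\cdots(\nu-k-j+1)$. So the products are polynomial in $\nu$, and still satisfy the axioms at $\nu=0$. The terms with $k=0$ then vanish, so $U=\bigoplus_{k\ge1}\mathrm{Sym}^k(H_+)$ is a planar algebra.

Let $\lambda_a$ be the projection to $\mathrm{Sym}^1$ followed by pairing with $\phi_a$ at infinity. The coefficient for $k=1$ is $(-1)^jj!$, which gives the usual formula for connected functions. This proves lemma 2.5.

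## 3. Singular functions.

In this section we define a space of functions of $n$ points that does not depend on the dimension, and prove an extension lemma for it.

Let $\mathcal T$ be a maximal forest together with the full set. Each $S\in\mathcal T$ is the union of two smaller members or points. Let $v_S$ be the vector joining their first points and put $e_S=v_S/|v_S|$. If $S^+$ is the next larger member, put $s_S=(|v_S|/|v_{S^+}|)^{1/N}$. If $S$ is the smallest member containing $i$ and $j$, then $x_{ij}/|v_S|$ is a linear combination of the $e_R$ with coefficients polynomial in the $s$'s.

The *chart* of $\mathcal T$ consists of all $s_S\ge0$ and all Gram matrices $(e_S\cdot e_R)$ of unit vectors such that none of these combinations vanishes. In this chart $\sigma_S(t)$ just multiplies $s_S$ by $t^{1/N}$. Every sequence of configurations has a subsequence converging in some chart, namely that of a maximal forest containing the clusters that collapse.

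Put $P_{ijk}=|x_{ij}|+|x_{jk}|+|x_{ik}|$. The *basic functions* are
$$\frac{x_{ij}\cdot x_{kl}}{|x_{ij}||x_{kl}|},\qquad \Big(\frac{|x_{ij}|}{P_{ijk}}\Big)^{1/N}.$$
Let $Z_n$ be the closure of the set of their values on configurations in all Euclidean spaces. It is compact. The basic functions are analytic on each chart, and the chart coordinates are quotients of basic functions. So $Z_n$ lies locally in the graph of an analytic map, and the complexified graphs form a complex submanifold $X$ of a neighborhood of $Z_n$.

We choose a neighborhood $X_n$ of $Z_n$ in $X$ once and for all. A compact set of real points is polynomially convex, so $X$ is closed in a small open polynomial polyhedron around $Z_n$. Among the real points of $X$ nearby, $Z_n$ is defined by polynomial inequalities $f_j\ge0$, which say that the $N$th roots and the principal Gram minors are nonnegative. We let $X_n$ be the part of $X$ in the polyhedron where the plurisubharmonic function
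$$|\mathrm{Im}\,z|^2+\sum_j\max(-\mathrm{Re}\,f_j,0)$$
is less than $\epsilon$. Then $X_n$ is Stein, and polynomials in the basic functions are dense in its holomorphic functions [H]. We take $\epsilon$ small enough for the following conditions to hold.

- The set $X_n$ is covered by complexified charts, in which each $|x_{ij}|$ and $P_{ijk}$ is the overall scale times a monomial in the $s$'s times the $N$th power of a unit.
- Permuting or forgetting points maps $X_n$ into $X_m$, for $m\le n$.
- The components of products in $U$, written in terms of the $s_S$ and the angles $\theta_S$ of the $e_S$, are meromorphic at all complex $(s,\theta)$ over $X_n$, with poles only where some $s_S=0$. This follows from definition 2.3, because the ratios $v_S/v_{S^+}$ are coordinates on $\overline M_{0,n+1}$. The neighborhood needed does not depend on the fields.
- Every component of $X_n$, of the complex planar locus just described, and of the hypersurfaces $s_S=0$ in them, contains a point over $Z_n$. This holds for small $\epsilon$ because a semialgebraic function has finitely many local minimum values. It allows us to check identities and orders of vanishing on real configurations.

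**Definition 3.1.** A *universal function* of points $x_i$ and index vectors $\zeta_a$ is an expression that is homogeneous in the $x_i$ and linear in each $\zeta_a$. It is a sum of products of the $\zeta_a\cdot\zeta_b$ and $\zeta_a\cdot x_{ij}$. Each coefficient is a power of $|x_{12}|$ times a meromorphic function on $X_n$ with poles only where some $s_S=0$.

The *order* of a universal function at $S$ is the lowest power of $t$ in its expansion under $\sigma_S(t)$. A *monomial* is a product of powers of the $|x_{ij}|$ and $P_{ijk}$, and of inner products of the $x_{ij}$ and $\zeta_a$. Its order is the sum of the orders of its factors.

We contract indices of universal functions in the usual way, except that **a closed loop always has the value 2**. Contraction therefore commutes with restriction to the plane. A *planar function* is a sum of restrictions of universal functions and of equivariant components of products in $U$.

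We will use the cutoff functions
$$\psi_S=\prod_{i\ne j\in S,\ k\notin S}\frac{2|x_{ik}|}{P_{ijk}},\qquad \chi_S=\big(1-(1-\psi_S)^\ell\big)^\ell .$$
The order of $\psi_S$ is positive at clusters overlapping $S$ and zero at all others, and $1-\psi_S$ has positive order at $S$. So $\chi_S$ has order at least $\ell$ at clusters overlapping $S$, and $1-\chi_S$ has order at least $\ell$ at $S$.

**Lemma 3.2.** *Let $\mathcal E$ be the Fréchet space of universal functions, or finite tuples of them, with given degree and indices and with order at least $a_S$ at each cluster $S$.*

1. *Any planar function with these orders is the restriction of an element of $\mathcal E$.*
2. *Let $L$ be an $O(2)$-invariant space of tensors, and suppose $f\in\mathcal E$ takes values in $L$ on the plane. Then $f$ is a limit of functions with the same property that are linear combinations of monomials in $\mathcal E$.*

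Proof. The space $\mathcal E$ consists of the sections of a locally free sheaf on $X_n$. In a chart it has a basis consisting of $\prod s_S^{Na_S}$ times products of the $\zeta_a\cdot\zeta_b$ and $\zeta_a\cdot e_S$, times a power of the overall scale.

In the plane we rotate one $e_S$ to the first axis. The map from the torus of the remaining $e^{i\theta_S}$ to Gram matrices is finite. So the polynomial $O(2)$-covariants of planar unit vectors form a finitely generated module over the polynomials in the chart coordinates. A planar function with the given orders is a section of the associated coherent analytic sheaf.

Every polynomial covariant of $O(2)$ is built from inner products [W], so restriction to the plane is a surjection of sheaves. By Cartan's theorem B, a surjection of coherent sheaves on a Stein manifold is onto on sections. This proves part 1.

The sections with planar values in $L$ form a coherent subsheaf. In the chart of $\mathcal T$ it is generated by finitely many polynomial sections. We multiply these by a high power of $\prod_{S\in\mathcal T}\psi_S$, which is a unit in this chart. Every cluster outside $\mathcal T$ overlaps a member of $\mathcal T$, so the results are linear combinations of monomials in $\mathcal E$.

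Doing this for all charts gives finitely many global generators of the subsheaf. By theorem B, $f$ is a combination of them with holomorphic coefficients, and we approximate these coefficients by polynomials in the basic functions. This proves lemma 3.2.

For three points we need a smaller class of functions. A triangle has radial coordinates $\xi,\bar\xi$ at each of its three sides. At the side $\{1,2\}$ they are given by
$$|x_{12}|:|x_{23}|:|x_{13}|:P_{123}=4\sqrt{\xi\bar\xi}:(1-\xi)(1-\bar\xi):(1+\xi)(1+\bar\xi):2\big(1+\sqrt{\xi\bar\xi}\big)^2 .$$

**Definition 3.3.** An analytic function of the shape of a triangle is *good* if at each side it is a finite sum $\sum_a(\xi\bar\xi)^{a/2}f_a(\xi,\bar\xi)$, with $f_a$ symmetric and holomorphic for $|\xi|,|\bar\xi|<1$. A universal function of three points is good if its coefficients are powers of $|x_{12}|$ times good functions.

The good functions form an algebra, which contains the monomials by the formula above. The map $z=4\xi/(1+\xi)^2$ takes the disc isomorphically onto $\mathbf C\setminus[1,\infty)$. So this algebra is closed under differentiation with respect to $z\bar z$ and $(1-z)(1-\bar z)$, and hence with respect to the squared distances. Each term of the expansion of a good function at a cluster is a linear combination of monomials.

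**Lemma 3.4.** *Suppose $n=3$, and the planar function in part 1 of lemma 3.2 is a component of a product in $U$ plus the restriction of a good function. Then its extension can be chosen good.*

Proof. Let $e$ be the direction of $x_{31}$, let $e^\perp$ be the part of $x_{21}$ normal to it, and put $z=x_{21}/x_{31}$. We expand the component in products of the $e\cdot\zeta$, the $\zeta\cdot\zeta'-(e\cdot\zeta)(e\cdot\zeta')$, and at most one $e^\perp\cdot\zeta$. The coefficients are sums $\sum f(z)\overline{g(z)}$ that are even under $z\leftrightarrow\bar z$, or odd ones divided by $z-\bar z$. They are good by definition 2.3, so we have a good extension $f$.

Let $f_S$ be the sum of its terms of order less than $a_S$ at $S$. These vanish on the plane, so $f-\sum_S\chi_Sf_S$ is the required extension when $\ell$ is large. This proves lemma 3.4.

## 4. Truncated algebras.

We fix $K$ and a finite set of *fields* $\alpha$, each with a rank $m_\alpha$ and a dimension $\Delta_\alpha\le K$. An $n$-fold *product* $Y_n$ is a family of expressions
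$$\alpha_1(x_1)\cdots\alpha_n(x_n)=\sum_{\Delta_\beta+k\le K}Y^{\beta,k}(x)\cdot\partial^k\beta(x_1).\tag{4.1}$$
Here $Y^{\beta,k}$ is a universal function of degree $\Delta_\beta+k-\sum\Delta_{\alpha_i}$, carrying the indices of the $\alpha_i$ and of $\partial^k\beta$.

Terms of dimension greater than $K$ are always dropped. With this convention we can move the base point from $x_1$ to any $x_i$ by Taylor's formula, so it makes sense to symmetrize a product. Products of derivatives of fields are defined by differentiating (4.1).

The *level* of such an expression at $S$ is its order at $S$ plus $\sum_{i\in S}\Delta_{\alpha_i}$. Given the products of fewer than $n$ fields, we define $Y_S$ by multiplying the fields in $S$ about $x_{\min S}$ and then multiplying the result by the other fields. The term of $Y_S$ passing through $\partial^k\gamma$ is homogeneous under $\sigma_S(t)$, of level $\Delta_\gamma+k$. Changing the base point in $S$ changes $Y_S$ only in levels above $K$. We define iterated products $Y_{\mathcal F}$ for nonempty forests $\mathcal F$ in the same way.

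**Definition 4.2.** A *$K$-algebra* is a finite set of fields with symmetric products $Y_n$ for $n\ge2$, such that $Y_n-Y_S$ has level greater than $K$ at every cluster $S$.

This axiom then holds for derivatives of fields as well. Differentiating at a point of $S$ lowers the order by at most 1 and raises the dimension by 1, and differentiating elsewhere does not lower the order.

**Lemma 4.3.** *Suppose the products of fewer than $n$ fields satisfy the axiom. Then the symmetrization $I_n$ of*
$$\sum_{\mathcal F\ne\emptyset}(-1)^{|\mathcal F|+1}\Big(\prod_{S\in\mathcal F}\chi_S\Big)Y_{\mathcal F}$$
*satisfies it for $n$ fields, provided $\ell$ is large in terms of $n$, $K$ and the smallest dimension. Moreover $I_n$ depends continuously on the lower products.*

Proof. Fix a cluster $R$. The orders of the $Y_{\mathcal F}$ are bounded below in terms of the stated data. So the forests with a member overlapping $R$ contribute only in levels above $K$, and in the other terms we can replace $\chi_R$ by 1.

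The forest $\{R\}$ gives $Y_R$. The remaining forests come in pairs $\mathcal F$, $\mathcal F\cup\{R\}$ with opposite signs. For such a pair, $R$ is a cluster of the inputs at one vertex of the tree of $\mathcal F$. The factors inside $R$ are homogeneous under $\sigma_R(t)$, of the degrees prescribed by the dimensions. The factors at the other vertices are unchanged by $\sigma_R(t)$. So the axiom at this one vertex shows that $Y_{\mathcal F}-Y_{\mathcal F\cup\{R\}}$ has level greater than $K$.

The axiom is preserved by symmetrization. Continuity holds because multiplying, differentiating and pulling back holomorphic functions are continuous. This proves lemma 4.3.

On the plane the fields span the graded $O(2)$-module $E=\bigoplus_\alpha(\mathbf C^2)^{\otimes m_\alpha}$.

**Definition 4.4.** A $K$-algebra *over $U$* is a $K$-algebra with a graded submodule $E_0\subseteq E$ and a surjective graded $O(2)$-map $\pi:E_0\to U_{\le K}$, satisfying the following condition. Let $W=(\mathbf C[\partial_1,\partial_2]\otimes E_0)_{\le K}$, and extend $\pi$ to $W$ so that it commutes with derivatives. Then planar products of elements of $E_0$ lie in $W$, and $\pi$ takes them to the truncated products in $U$.

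**Lemma 4.5.** *Suppose the products of fewer than $n$ fields satisfy definitions 4.2 and 4.4. Then there is an $n$-fold product satisfying them. For $n=3$ it can be chosen good.*

Proof. On $E_0^{\otimes n}$ the planar values of $I_n$ lie in $W$, and $\pi I_n$ is given by the formula of lemma 4.3 applied to $U$. By associativity of $U$, the difference between the product in $U$ and $\pi I_n$ has level greater than $K$ at every cluster.

We compose this difference with an equivariant projection $E\to E_0$ on the inputs and an equivariant section of $\pi$ on the output. We extend the result with the same levels by lemma 3.2 or lemma 3.4, symmetrize it, and add it to $I_n$. This proves lemma 4.5.

## 5. Adding new fields.

Lemma 4.5 produces a $K$-algebra over $U$ for every $K$, but these are unrelated to each other. In this section we make them converge. The main point is that a product can be changed in level exactly $K$ at the cost of finitely many fields of dimension $K$.

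**Lemma 5.1.** *Take a $K$-algebra over $U$ and an expression $f=f'+f''$ of the form (4.1). Suppose that:*

- *$f'$ is a linear combination of monomials of level at least $K$ at every cluster;*
- *$f''$ has level greater than $K$ at every cluster;*
- *on the plane, both $f'$ and $f''$ map $E_0^{\otimes n}$ into $\ker\pi$.*

*Then by adding finitely many fields of dimension $K$ we get a $K$-algebra over $U$ with the following property. Between the old fields, $Y_m$ is unchanged for $m<n$, and $Y_n$ is changed by the symmetrization of $f$. If $Y_3$ is good, and $f$ is good when $n=3$, then the new $Y_3$ is good.*

Proof. Let $\mu$ be one of the monomials of $f'$, with inputs $\alpha_1,\ldots,\alpha_n$. Call a cluster *critical* if $\mu$ has level exactly $K$ there. Say that a vector *belongs to* $S$ if it is $x_{ij}$ with $i,j\in S$, or is an index vector of some $\alpha_i$ with $i\in S$. For each critical $S$ we add a field $u_{\mu,S}$ of dimension $K$. It has one index for each inner product in $\mu$ exactly one of whose two vectors belongs to $S$.

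The leading term of $\mu$ along a forest of critical clusters is a contraction of monomials, one for each vertex of the tree. To see this, attach each length, perimeter and vector to the smallest vertex containing it, and attach the output indices to the root. At each vertex, replace the points in each child by the base point of that child. An inner product of vectors at different vertices is passed along the path between them by identity tensors, using the indices just introduced.

The monomial at a vertex $R$ depends only on $R$ and its children. We regard it as a *new product*. Its inputs are the $u_{\mu,S}$ and $\alpha_i$ of the children. Its output is $u_{\mu,R}$, or the output of $\mu$ if $R$ is the root. We sum over all $\mu$ and over all ways of matching a given list of inputs with the children, putting the coefficient of $\mu$ divided by $n!$ at the root.

Consider a cluster of the children of $R$. The level of the vertex monomial there equals the level of $\mu$ at their union. So the new products have level at least $K$, and their terms of level $K$ are exactly their composites through the new fields.

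Give each old field *size* 1, and give $u_{\mu,S}$ size $|S|$. We prescribe the following components of the products.

- If the output is new, of size $m$, and the inputs have total size at most $m$, we take the new product. It is zero unless the total size is $m$.
- If the output is old, some input is new, and the total size is at most $n$, we take the new product. It is zero unless the total size is $n$.
- If the output and the inputs are old and there are at most $n$ inputs, we take the values in the statement of the lemma.

We check the axiom for these components. Multiplying two or more inputs to an old field lowers the total size, so this contributes zero in the first case. In the second case it contributes zero because one of the two factors has a new input and total size less than $n$. In the third case it gives the old composite.

Multiplying some inputs to a new field of size $m$ gives zero if their total size is less than $m$. If their total size is greater than $m$, the outer product is zero. What remains is a composite of two new products, and we have seen that this is the required term of level $K$.

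Next let $J$ be the span of the planar values, in the new fields, of iterated new products of elements of $E_0$. It is an $O(2)$-module graded by size. We replace $E_0$ by $E_0\oplus J$ and put $\pi(J)=0$. Consider a new product with an old output, with inputs in $E_0\oplus J$, and with some input in $J$. It is a sum of iterated coefficients of level $K$ of the symmetrized $f'$, evaluated on $E_0^{\otimes n}$. So it lies in $\ker\pi$, and the prescribed components satisfy definition 4.4.

Both definitions split according to the sizes of the inputs and the output. So we can define all the other components by lemma 4.5 and induction on the number of inputs. This proves lemma 5.1.

**Theorem 5.2.** *There is a set of fields, with finitely many below each dimension, and products of the form (4.1) with no truncation, whose truncation at each $K$ is a $K$-algebra over $U$. The triple products are good. If $U$ has only positive degrees then all the fields have positive dimension.*

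Proof. We start with a $K$-algebra over $U$ given by lemma 4.5, with $K$ the smallest degree of $U$.

Suppose we have a $K$-algebra over $U$ with products $Y_n$, and put $K'=K+1/N$. We add fields of dimension $K'$ so that $\pi$ maps onto $U_{\le K'}$, and use lemma 4.5 to construct some $K'$-algebra over $U$. Let $Y_n'$ be its truncation at $K$. Let $I_n$ and $I_n'$ be the expressions of lemma 4.3 for the two $K$-algebras $Y$ and $Y'$. Then
$$f=(Y_n-I_n)-(Y'_n-I'_n)$$
has level at least $K'$ at every cluster, and on the plane it maps $E_0^{\otimes n}$ into $\ker\pi$. We extend it by zero to the inputs and outputs of dimension $K'$.

We now change the $K'$-algebra by lemma 5.1 for $n=2,3,\ldots,n_0$ in turn, recomputing $f$ each time.

- For $n=2$ there are no clusters, and we take $f''=f$.
- For $n=3$ the function $f$ is good. We take $f'=\sum_S\chi_Sf_S$, where $f_S$ is its term of level $K'$ at $S$, and $f''=f-f'$.
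- For $n\ge4$ we take $f''=0$, and let $f'$ be an approximation to $f$ given by lemma 3.2.

A step does not affect the values of $Y'_m$ fixed at earlier steps. At the end $Y_n'=Y_n$ for $n\le3$. For $4\le n\le n_0$ the difference $Y_n'-I_n'$ is as close as we like to $Y_n-I_n$. By the continuity in lemma 4.3, $Y_n'$ is then as close as we like to $Y_n$.

We repeat this with $n_0\to\infty$ and with errors that are summable in each Fréchet seminorm. Every component of every product then converges on the fixed manifold $X_n$. The conditions in definitions 4.2 and 4.4 are closed, so they hold in the limit. All the fields of dimension $K$ are added at stage $K$, so there are finitely many of them. This proves theorem 5.2.

## 6. Conformal invariance.

We now turn these products into symmetric correlation functions. From here on, universal functions need only be defined on some neighborhood of $Z_n$.

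Consider a list of the $\phi_a$ at points $x_i$, with dimensions $\Delta_i$ and ranks $m_i$, and put $\tau_i=\Delta_i-m_i$. A *site* is a point or one of its index vectors. For two sites $a,b$ we let $\rho_{ab}$ be $\rho(x,y)$ evaluated at their points, after differentiating along those of $a,b$ that are vectors. Any universal function is a function of the $\rho_{ab}$.

We call it *conformal* if replacing $\rho(x,y)$ by $\lambda(x)\lambda(y)\rho(x,y)$ multiplies it by $\prod\lambda(x_i)^{-\tau_i}$. A conformal map changes $\rho$ in just this way, so such a function is conformally covariant on every $M$.

Split the points into a nonempty left set $S$ and a nonempty right set $S'$. We put
$$\rho_{ab}=t^2p_{ab}\ \ (\text{both left}),\qquad \rho_{ab}=q_{ab}\ \ (\text{both right}),\qquad \rho_{ab}=\delta_a\delta_b+tg_{ab}\ \ (\text{otherwise}),$$
where $\delta_a$ is 1 for a point and 0 for a vector. This is what we get by scaling the left points and vectors by $t$ and taking $\lambda=|y|^{-2}$ on the right.

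For a conformal function $F$ we expand $\hat F=t^{\sum_S\tau_i}F$ in powers of $t$. Taking $\lambda=t^{-1}$ on the left and $\lambda=t$ on the right shows that $\hat F$ is the same if the two sides exchange roles.

**Definition 6.1.** Consider a family of series in $t$ indexed by pairs consisting of a left datum and a right datum. A datum is a list of fields, possibly with some markings. The family is *separable* if its exponents are bounded below, and the coefficient of each power of $t$ has the form
$$\sum_{\alpha}\ \sum_{a,b}L^\alpha_{a_1\ldots a_m}(p)\,g_{a_1b_1}\cdots g_{a_mb_m}\,R^\alpha_{b_1\ldots b_m}(q).$$
Here $L^\alpha$ depends only on the left datum and $R^\alpha$ only on the right datum. The index $\alpha$ runs over a finite set, and this set and the numbers $m=m(\alpha)$ are *the same for the whole family*.

Separable families are closed under sums and products, and under summing over markings on one side. By Taylor's formula, an analytic function of the variables on one side stays separable if its arguments are changed by separable series of positive order. If the leading coefficient of a separable family is a single product $L(p)R(q)$ of positive functions, its powers are separable by the binomial theorem.

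Let $\mathcal G$ be the algebra of functions of four points $y_1,\ldots,y_4$ generated by their coordinates, the powers of their distances, and the good functions of the triangle with sides
$$|y_{12}||y_{34}|,\qquad |y_{23}||y_{14}|,\qquad |y_{13}||y_{24}|.$$
It is closed under differentiation.

**Definition 6.2.** Divide the points in any way into four groups, some of which may be empty, and put $x_i=y_j+t_ju_i$ in the $j$th group. A universal function is *tame* if all the coefficients in the $t_j$, of the function and of its derivatives in the $\rho_{ab}$, lie in $\mathcal G$ as functions of $y$.

The tame functions form an algebra.

For each $i$ we define a function $G_i$ as follows. Apply the inversion $x'=(x-x_i)/\rho(x,x_i)$ to the other points and their index vectors. Multiply the corresponding fields by theorem 5.2, using fixed lifts of the $\phi_a$ to $E_0$. Take the term without derivatives, and apply a fixed contraction that agrees on $E_0$ with $\lambda_a\pi$, where $\phi_a$ is the field at $x_i$. Finally multiply by $\prod_{j\ne i}\rho(x_i,x_j)^{-\tau_j}$.

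By lemma 2.5, each $G_i$ restricts on the plane to the correlation function of $H$, or to the connected one if $H$ is positive.

**Lemma 6.3.** *The functions $G_i$ are conformal, singular and tame. With $i$ as a marking, the $\hat G_i$ form a separable family. If $H$ is positive, all its exponents are positive.*

Proof. The inverted distances are $\rho(x,y)/\rho(x,x_i)\rho(y,x_i)$. For an index vector $\eta$ at $x_i$ we have $\eta\cdot x'=-\frac12\partial_\eta\log\rho(x,x_i)$. So rescaling $\rho$ divides the inverted vectors by $\lambda(x_i)$ and multiplies $\eta$ by it. Homogeneity now shows that $G_i$ is conformal.

In any chart the three numbers $|x_{ij}||x_{kl}|$, $|x_{ik}||x_{jl}|$, $|x_{il}||x_{jk}|$ are monomials in the $s$'s times units. Two of these monomials are equal and divide the third. So the basic functions of the second kind are analytic after inversion. Those of the first kind are bounded and have monomial denominators, so they are analytic too. Hence $G_i$ is a singular function.

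For separability we may suppose $i$ is on the right. We expand the product at the cluster $S$, using the identity as the product of a single field. The term through $\partial^k\gamma$ is a contraction of a left tensor with a right tensor, over a number of indices that depends only on $\gamma$ and $k$.

After inversion, an inner product of two left vectors is $t^2$ times a separable series whose constant term depends only on the left. An inner product of two right vectors is a separable series whose constant term depends only on the right. A mixed inner product is $t$ times a separable series. So this term contributes $t^{\Delta_\gamma+k}$ times a separable series with nonnegative exponents. Only finitely many pairs $(\gamma,k)$ contribute to each power of $t$, by theorem 5.2.

For tameness, suppose $i$ is in the fourth group. We expand the product at the other three groups and at their union. The middle factor is a derivative of a product of at most three fields, so it is good. The expansions of the other factors involve only coordinates and powers of distances of the $y$'s. This proves lemma 6.3.

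**Lemma 6.4.** *There are conformally invariant functions $w_i(x_1,\ldots,x_n)$ with $\sum_iw_i=1$ which are singular, tame and equivariant under permutations. They form a separable family with nonnegative exponents.*

Proof. For $n=2$ take $w_i=\frac12$. For $n\ge3$ we first construct an auxiliary function. Given four points $a,b,c,d$, let $A,B,C$ be
$$|ab||cd|,\qquad|bc||ad|,\qquad|ac||bd|$$
divided by their sum $\Sigma$. They satisfy the triangle inequalities.

In the ring of bounded real good functions we have $1=A+2B+A\cdot\frac{C-B}{A}$, so no maximal ideal contains two of $A,B,C$. Hence $A^2C^2$, $B^2A^2$, $C^2B^2$ generate the unit ideal. By averaging there is a function $h_0$ in this ring, symmetric in $A$ and $C$, with $\sum_{\rm cyclic}A^2C^2h_0(A,B,C)=1$.

The function $e=\sum_{\rm cyclic}A^2C^2$ is bounded away from 0. We choose a polynomial $Q$ with $Q(e)$ uniformly close to $1/e$, and put $h=Q(e)+(1-eQ(e))h_0$. Then $h$ is good, lies between two positive constants, and satisfies
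$$\sum_{\rm cyclic}A^2C^2h(A,B,C)=1 .$$
In particular $h=16$ when $B=0$.

A *polygon* consists of a cyclic order on the $n$ points and a maximal set of noncrossing chords. A chord joins two nonadjacent *gaps*, and a gap is a pair of consecutive points. There are $n-3$ chords. We give the polygon the weight
$$\omega=\prod_{\text{gaps }(a,b)}|ab|^{-5}\prod_{a,b,c\text{ consecutive}}\frac{|ab||bc|}{|ac|}\prod_{\text{chords }(a,b),(c,d)}\frac{A}{B}\,h(A,B,C).$$
All the $\omega$ have the same conformal weight. Let $d_i$ be the number of chords ending at the gap after $i$, and put
$$\Omega=\sum\omega,\qquad w_i=\frac1{6\Omega}\sum(2-d_i)\,\omega .$$
Since $\sum_i(2-d_i)=2n-2(n-3)=6$, we have $\sum w_i=1$.

Now split the points into left and right. If one side is a single point, all the $\omega$ have the same order, and separability follows from Taylor's formula. So suppose each side has at least two points. We use the following counts for a polygon:

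- $2k$ gaps join a left point to a right point;
- $j$ of the $2k$ arcs between these gaps consist of one point;
- $m$ chords join a left gap to a right gap;
- $m'$ chords join two of the $2k$ crossing gaps.

The three products in $\omega$ have orders $-5(|S|-k)$, $|S|-j$, and at least $m-m'$. A noncrossing graph on $2k$ points of a circle has at most $4k-3$ edges, and $j$ of the sides are not chords, so $m'\le4k-3-j$. Therefore the order of $\omega$ is at least
$$4-4|S|+(k-1)+m .$$
It equals $4-4|S|$ exactly when some chord separates left from right.

Cutting along this chord shows that the leading coefficient of $\Omega$ is
$$16\,\Omega(S\cup\infty)\,\Omega(S'\cup\infty),$$
which is a product of positive functions. Some polygon separates all the clusters of a given forest at once. So near each point of a chart $\Omega$ is a monomial in the $s$'s times a unit, and the $w_i$ are singular functions.

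For four points we have $\Omega=4\Sigma^{-8}(ABC)^{-4}$ by the choice of $h$, and this is invertible in $\mathcal G$. Each $\omega$ is tame. The formula for the leading coefficient now shows that $1/\Omega$, and hence $w_i$, is tame.

It remains to see that the sums over polygons are separable after removing the power $t^{4-4|S|}$. For a given power of $t$, the numbers $k$ and $m$ are bounded. We mark the crossing gaps and the ends of the $m$ mixed chords, together with their points and the neighbors of these points. The marked gaps cut the circle into a bounded number of arcs, each lying on one side.

We record the following pattern: the arrangement of the marked gaps and arcs, which pairs of them are joined by chords, and the number of chords with an unmarked left end minus $|S|$. The last number is bounded above because the chords do not cross. It is bounded below because the same holds on the right and there are $n-3$ chords in all. So there are finitely many patterns.

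For a fixed pattern the remaining choices on the left and on the right are independent. A bounded number of factors of $\omega$ involve only marked points, and these are separable because $h$ is good. Each of the other factors involves points on one side and at most one marked point on the other side. So their product on each side is separable by Taylor's formula. The number $d_i$ is a left count plus a right count plus a bounded term fixed by the pattern. This proves lemma 6.4.

**Theorem 6.5.** *There are symmetric, conformal, tame singular functions $F$, one for each list of the $\phi_a$, which restrict on the plane to the correlation functions of $H$. The $\hat F$ form a separable family. If $H$ is positive then $\hat F=F(p)F(q)+O(t^{1/N})$.*

Proof. Lists of length at most 1 give constants. For longer lists and general $H$ we take $F=\sum_iw_iG_i$ and apply lemmas 6.3 and 6.4.

If $H$ is positive we take $\sum_iw_iG_i$ as the connected functions, and let $F$ be the usual sum of their products over partitions. A block meeting both sides has positive order. So only a bounded number of such blocks contribute to each power of $t$, and we treat their left and right parts as markings. The partitions with no such block give $F(p)F(q)$. This proves theorem 6.5.

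## 7. The stress tensor.

The functions $F$ depend only on distances. We use a free field to say how a stress tensor changes the distances, and then substitute the new distances into $F$.

If $M=\mathbf R^D$, let $O=O^*$ be the free scalar field, of dimension $\delta=(D-2)/2$, with its traceless stress tensor.

If $M$ is a superspace, let $\varphi$ be the free field with propagator $-\log\rho$. Put $O=e^{i\varphi}$, $O^*=e^{-i\varphi}$ and $\delta=1$, and take the stress tensor $-\frac12{:}(\zeta\cdot\partial\varphi)^2{:}$ for null $\zeta$. Its Ward identities follow from Wick's theorem exactly as in the plane. The calculation uses only that the metric has supertrace 2 and that the Laplacian of $\log\rho$ is a multiple of the delta function.

Let $T_a$ be free stress tensors at points $w_a$ in null directions $\zeta_a$, and let $\epsilon_a$ be commuting variables with $\epsilon_a^2=0$. In the free theory we put
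$$\Theta=\Big\langle\prod(1+\epsilon_aT_a)\Big\rangle,\qquad \rho^\epsilon(x,y)=\Big(\Theta^{-1}\Big\langle O(x)O^*(y)\prod(1+\epsilon_aT_a)\Big\rangle\Big)^{-1/\delta}.$$
This is symmetric in $x$ and $y$, and equals $\rho$ plus a nilpotent term. For sites at different points we define $\rho^\epsilon_{ab}$ by differentiation, and for sites at the same point we keep $\rho_{ab}$. We define the correlation functions of the fields $\Phi$ and $\mathsf T$ by
$$\Big\langle\prod(1+\epsilon_a\mathsf T_a)\ \Phi(x_1)\cdots\Phi(x_n)\Big\rangle=\Theta^c\,F(\rho^\epsilon).\tag{7.1}$$
Each coefficient of (7.1) is a finite sum of derivatives of $F$ multiplied by polynomials and powers of distances. So it is a tame singular function.

**Lemma 7.2.** *The functions (7.1) are conformally covariant, and $\mathsf T$ is a stress tensor for them. If $M$ is a superspace, they restrict on the plane to the correlation functions of the $\phi_a$, $T$ and $\bar T$.*

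Proof. A conformal map rescales the $\epsilon_a$ and multiplies $\rho^\epsilon(x,y)$ by $\lambda(x)\lambda(y)$. This gives covariance, as $F$ is conformal.

Inserting one more stress tensor means differentiating with respect to one more $\epsilon$, and this is a derivation. Its divergence kills $\Theta$ and the $\rho^\epsilon_{ab}$ by conservation in the free theory. So it kills (7.1).

Its flux against a conformal vector field is also a derivation. By the free Ward identity, it acts on $\Theta$ and the $\rho^\epsilon_{ab}$ by moving the enclosed points and vectors, rescaling the enclosed $\epsilon$'s, and rescaling $\rho^\epsilon$ at the enclosed points. For sites at the same point these changes cancel, as they should. The chain rule and the conformality of $F$ now give the Ward identity for (7.1).

In a superspace the free correlation functions restrict on the plane to those of the planar free boson, because the Wick contractions are the same. So we can repeat the argument with the vector field $(w-z)^{-1}\partial_z$. Inserting $T(w)$ into $\log\Theta$ also gives the central term $\frac12\sum\epsilon_a(w-w_a)^{-4}$, summed over the holomorphic insertions. In (7.1) this term is multiplied by $c$.

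We get the Virasoro Ward identities of central charge $c$ for primary tensors, and similarly for $\bar T$. These determine all the planar functions from those with no stress tensors, which are correct by theorem 6.5. This proves lemma 7.2.

Let $X(u)$ and $X'(y)$ be products of the fields $\Phi_a$ and $\mathsf T$. Write $[X(u)]_\Delta$ for the coefficient of $t^{\Delta-\dim X}$ in $\langle X(tu)X'(y)\rangle$, regarded as a function of $X'$ and $y$. We define $V_\Delta$ to be the span of these functions as $X$ and $u$ vary, taking components in the odd coordinates.

**Lemma 7.3.** *The spaces $V_\Delta$ are finite dimensional and vanish for $\Delta\ll0$. If $H$ is positive they vanish for $\Delta<0$, and $V_0$ is spanned by the empty product.*

Proof. Say that a family of series has *finite rank* if each coefficient is a sum of a bounded number of products of a left function and a right function. We scale the left points and the index vectors of the left $\Phi$'s by $t$, and the left $\epsilon$'s by $t^{\dim\mathsf T}$.

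In the free theory, the states of a given charge (a sign for $\mathbf R^D$, an integer for a superspace) form a graded space with finite dimensional pieces. The lowest neutral state is $1$. The lowest state with the charge of $O$ is $O$, and all the others have dimension at least $\delta+1$. So
$$\Theta=\Theta_L\Theta_R(1+\cdots),$$
and for two left points, two right points, and one of each, the kernel $\rho^\epsilon$ is respectively
$$t^2(\rho^\epsilon_L+\cdots),\qquad \rho_R^\epsilon+\cdots,\qquad a(u)b(y)(1+\cdots).$$
Here the subscripts mean that only the stress tensors on that side are inserted. The dots are series of finite rank that are $O(t)$.

Rescaling by $\lambda=1/a$ on the left and $\lambda=1/b$ on the right puts $\rho^\epsilon$ in the form used in definition 6.1, with $p$, $q$ and $g$ of finite rank. Substituting these into the separable family $\hat F$ gives a family of finite rank. This proves the first statement.

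If $H$ is positive, theorem 6.5 shows that the series starts with
$$\Theta_L^cF(\rho_L^\epsilon)\cdot\Theta_R^cF(\rho_R^\epsilon).$$
This proves lemma 7.3.

We can now finish the proof of theorem 2.4. The conformal algebra acts on $V=\bigoplus V_\Delta$ through its action on the variables $y$. The vector $1$ is the empty product, and $\langle\ \rangle$ is evaluation on the empty $X'$. If $v_i=[X_i(u_i)]_{\Delta_i}$, we define the component of $v_1(x_1)\cdots v_n(x_n)$ in $V_\Delta$ to be the coefficient of $\prod t_i^{\Delta_i-\dim X_i}$ in
$$[X_1(x_1+t_1u_1)\cdots X_n(x_n+t_nu_n)]_\Delta .$$
This coefficient lies in $V_\Delta$ because $V_\Delta$ is finite dimensional.

Expansions of a singular function at the members of a forest commute. So if a linear combination of the $[X(u)]_\Delta$ vanishes against all products of generators, it vanishes against all their expansion coefficients. This shows that the products are well defined. The same commutation gives axiom 2 of definition 2.2, and axiom 1 follows from the properties of (7.1).

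Parts 1 and 2 of the theorem follow from theorem 6.5 and lemmas 7.2 and 7.3. By tameness every four point function of $V$ lies in $\mathcal G$. At the points $\pm te,\pm e'$ the radial coordinates are $te^{\pm i\theta}$, where $\theta$ is the angle between $e$ and $\pm e'$. So every element of $\mathcal G$ is holomorphic in $t^{1/N}$ for $0<|t|<1$, which gives part 3. This proves theorem 2.4.

## 8. The Ising model.

For one theory the functions of theorem 6.5 can be written down directly.

**Example 8.1.** The spin correlations of the critical Ising model in the plane are
$$F=\Big(2^{-n/2}\sum_{\mu_i=\pm1,\ \sum\mu_i=0}\ \prod_{i<j}\rho(x_i,x_j)^{\mu_i\mu_j/4}\Big)^{1/2};$$
see [C-H-I]. We use the same formula in every dimension. It is symmetric and conformal.

In the expansion of $F^2$, the terms whose left signs add up to $Q$ start at $t^{Q^2/4}$, so this family is separable. Its leading coefficient comes from $Q=0$ or $Q=\pm1$, and in either case it is a single product of positive functions. So its square root is separable.

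Alternating the signs gives all the clusters of a forest their smallest charge at once, so $F$ is a singular function. When the points collapse to four groups, the leading coefficient of $F^2$ is proportional to $F^2$ for $0$, $2$ or $4$ points. For four points we have
$$F^2=\frac{|x_{12}||x_{34}|+|x_{13}||x_{24}|+|x_{14}||x_{23}|}{2\prod_{i<j}|x_{ij}|^{1/2}},$$
which is invertible in $\mathcal G$ and has a square root there. So $F$ is tame.

Formula (7.1) with $c=\frac12$ therefore gives, in closed form, all the correlation functions of a positive conformal vertex algebra with a stress tensor and a field of dimension $\frac18$. It exists on $\mathbf R^{4|2}$ and on each of the other spaces $M$. The four point function is branched along a divisor that is not a light cone, so it is not a correlation function of Wick polynomials or exponentials of generalized free fields.

We do not know whether the lifts can be chosen so that the expansion of any number of points converges whenever a sphere separates them from the rest. We also do not know whether the chiral currents of $H$ can be lifted to conserved currents.
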